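\documentstyle[preprint,aps]{revtex}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\gb}{\bar\gamma}
\newcommand{\zb}{\bar z}
\newcommand{\Mel}{{\cal M}}
\newcommand{\slsh}[1]{\rlap{/}#1}

\begin{document}

\draft
\title{The $K$ Factor for Charm and Bottom Pairs to All Orders at High Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum the leading high-energy logarithms in the mass and rapidity distribution of heavy quark pairs in closed form, keeping the quark mass and all color factors. The next-to-leading and next-to-next-to-leading order terms are given explicitly. For power-law gluon densities, we show that the resummed $K$ factor is bounded above and below at all pair masses if the scale is proportional to the quark transverse mass. It is not constant: for small, equal anomalous dimensions it rises by a factor of four, which a different scale reduces to less than 22\%.
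\end{abstract}
\newpage

Charm and bottom pairs produced at RHIC and the LHC probe the gluon density at small $x$. Their correlated decays also form much of the dilepton continuum against which radiation from a quark-gluon plasma is measured. These applications depend on the shape of the pair distributions, which is often taken from a lowest order calculation and then rescaled.

The rescaling is justified if the differential $K$ factor,
\be
K=\frac{d\sigma/dM^2dY}{d\sigma_{\rm Born}/dM^2dY}\,\, , \label{Kdef}
\ee
depends only weakly on the pair mass $M$ and rapidity $Y$. Vogt \cite{Vogt} studied such ratios numerically at next-to-leading order (NLO) \cite{NDE,MNR}. She found them to be nearly constant when the scale $\mu$ is proportional to $m_T=\sqrt{m^2+p_T^2}$, where $m$ is the quark mass, and pointed out that high-energy logarithms would have to be summed at collider energies.

Total cross sections \cite{CFM,dEnt} and bottom distributions \cite{Cat,Maz,Cza} have since been computed numerically at next-to-next-to-leading order (NNLO). High-energy factorization \cite{CCH,CE,CH} reaches all orders at leading logarithmic (LL) accuracy. For the total cross section its result is known in closed form \cite{CC,BE} and has been used to estimate the N$^3$LO correction \cite{Mus}. The formalism was extended to rapidity distributions in Ref.\ \cite{CFMa}. The closest work to ours is that of Silvetti and Bonvini \cite{SB}, who resum the differential heavy quark cross sections by numerical integration of the off-shell matrix element. Analytic differential results exist with one gluon off shell \cite{Bol}. We know of none for the mass distribution with both gluons off shell, which is needed from NNLO onward.

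In this paper we obtain that result, Eqs.\ (\ref{hN})--(\ref{phiA}). The closed form of Ball and Ellis \cite{BE} is one of its moments. We extract the leading high-energy terms at NLO and NNLO, and then determine how far the constancy of $K$ survives to all orders. We take LL factorization at fixed coupling from Refs.\ \cite{CCH,CH,CFMa,SB} and derive the rest from the tree amplitude.

Let the fusing gluons have momenta $k_i=x_iP_i+k_{iT}$, where $P_1$ and $P_2$ are the hadron momenta. We denote transverse vectors by boldface and put ${\bf P}={\bf k}_1+{\bf k}_2$ and $\nu=x_1x_2S=M^2+{\bf P}^2$. The factorized cross section is
\be
\frac{d\sigma}{dM^2dY}=\int\frac{d^2{\bf k}_1}{\pi}\frac{d^2{\bf k}_2}{\pi}\,
{\cal F}(x_1,{\bf k}_1^2)\,{\cal F}(x_2,{\bf k}_2^2)\,\frac{\widehat\sigma}{\nu}\,\, ,
\ee
where $x_{1,2}=\sqrt{\nu/S}\,e^{\pm Y}$ and $\widehat\sigma$ is the off-shell cross section with flux $2\nu$. A component $x^{-\omega}G_\omega(\mu^2)$ of the gluon momentum density corresponds to
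\be
{\cal F}(x,{\bf k}^2)=x^{-\omega}G_\omega(\mu^2)\,\frac{\gamma_sR(\gamma_s)}{{\bf k}^2}
\left(\frac{{\bf k}^2}{\mu^2}\right)^{\gamma_s}\,\, .
\ee
Here $\gamma_s(\omega)=\bar\alpha/\omega+{\cal O}(\bar\alpha^4)$ is the LL anomalous dimension, $\bar\alpha=\alpha_sN_c/\pi$, and $R=1+{\cal O}(\gamma_s^3)$ is the $\overline{\rm MS}$ normalization factor \cite{CH}. At LL accuracy $x_i$ may be replaced by $\bar x_{1,2}=Me^{\pm Y}/\sqrt S$. With $\gamma_i=\gamma_s(\omega_i)$,
\be
M^4\frac{d\sigma}{dM^2dY}=\frac{\pi\alpha_s^2}{N_c^2-1}\int\prod_{i=1,2}
\left[\frac{d\omega_i}{2\pi i}\,\bar x_i^{-\omega_i}G_{\omega_i}(\mu^2)R(\gamma_i)
\left(\frac{M^2}{\mu^2}\right)^{\gamma_i}\right]h(\gamma_1,\gamma_2)\,\, . \label{res}
\ee
The impact factor $h$ also depends on $\rho=4m^2/M^2$. Channels with incoming quarks follow from the same function by the color charge relations of Ref.\ \cite{BE}. We use the abbreviations
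\be
\gamma=\gamma_1+\gamma_2\,\, ,\quad \gb=1-\gamma\,\, ,\quad
\beta=\sqrt{1-\rho}=\tanh\eta\,\, ,\quad L=2\eta\,\, .
\ee

To calculate $h$ we set $M=1$, $u={\bf k}_1^2$ and $v={\bf k}_2^2$. The amplitude is \cite{CCH,CE}
\be
{\cal A}=g_s^2\,\bar\psi_Q\left\{T^aT^b\,
\frac{\slsh{\epsilon}_1(\slsh{p}-\slsh{k}_1+m)\slsh{\epsilon}_2}{(p-k_1)^2-m^2}
+(1\leftrightarrow2,\,a\leftrightarrow b)
+[T^a,T^b]\,(\epsilon_1\cdot\epsilon_2)\,\slsh{\Gamma}\right\}\psi_{\overline Q}\,\, ,
\ee
with $\epsilon_i=x_iP_i/|{\bf k}_i|$ and the Lipatov vertex $\Gamma=(k_1-k_2)_T-(1-2u/\nu)x_1P_1+(1-2v/\nu)x_2P_2$. The quark, with momentum $p$, carries a fraction $z=1-\zb$ of the plus momentum of the pair. Its relative transverse momentum is ${\bf r}={\bf p}-z{\bf P}$, so that ${\bf r}^2+m^2=z\zb$.

We write transverse vectors as complex numbers, and list helicity conserving and helicity flip amplitudes as the two entries of a vector. For a pair with unit plus momentum, transverse momentum $q$ and relative momentum $\ell$, the components of $\sqrt{z\zb}\,\bar\psi_Q\gamma^\mu\psi_{\overline Q}$ are \cite{LB}
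\be
j^+&=&(2z\zb,\,0)\,\, ,\qquad
{\bf C}\cdot{\bf j}=(\zb\ell C^*-z\ell^*C+2z\zb\,{\bf C}\cdot{\bf q},\ mC)\,\, ,\nn\\
j^-&=&2\,(\zb\ell q^*-z\ell^*q+z\zb|q|^2-|\ell|^2-m^2,\ mq)\,\, ,
\ee
for any ${\bf C}$. The other two helicity states give the complex conjugates, up to phases. Only the on-shell part of each quark propagator contributes, since $(\gamma^+)^2=0$. Current conservation lets us remove the plus component of $\Gamma$. We then find the light-cone form familiar from dilute-dense scattering \cite{BGV},
\be
{\cal A}&=&g_s^2\,\nu\sqrt{z\zb u/v}\,\left[T^aT^b(\Phi_1-\Phi_3)-T^bT^a(\Phi_2-\Phi_3)\right]\,\, ,\nn\\
\Phi_{1,2}&=&\frac{(\zb\ell k_1^*-z\ell^*k_1+2z\zb u,\ mk_1)}{u\,(m^2+|\ell|^2+z\zb u)}\,\, ,
\qquad \ell=r+zk_2\ \ {\rm and}\ \ r-\zb k_2\,\, ,\nn\\
\Phi_3&=&\left(\frac{\zb rC^*-zr^*C}{z\zb}+\frac2\nu,\ \frac{mC}{z\zb}\right)\,\, ,\qquad
{\bf C}=\frac{{\bf k}_1}{u}-\frac{{\bf P}}{\nu}\,\, .
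\ee

The phase space is the sphere of vectors $\vec w=(2{\bf r},w)$ with $w=2z-1$ and $|\vec w|=\beta$. Let $\langle\ \rangle$ denote the average over this sphere and over the azimuth of ${\bf k}_1$, and define
\be
\Mel[W]=\gamma_1\gamma_2\int_0^\infty du\,dv\,u^{\gamma_1-1}v^{\gamma_2-1}\,\beta\langle W\rangle\,\, .
\ee
The squares of $\Phi_1-\Phi_3$ and $\Phi_2-\Phi_3$ are exchanged by $\vec w\to-\vec w$. The color sum therefore gives $h=N_ch_N-h_A/N_c$, where $h_{N,A}=\Mel[W_{N,A}]$ and
\be
W_N=\frac{z\zb u}{v}\,|\Phi_1-\Phi_3|^2\,\, ,\qquad
W_A=\frac{z\zb u}{2v}\,|\Phi_1-\Phi_2|^2\,\, . \label{W}
\ee
The integrals converge for ${\rm Re}\,\gamma_i>0$ and ${\rm Re}\,\gamma<1$.

The result is expressed through two hypergeometric functions,
\be
f(\eta)={}_2F_1(\gamma_1,\gamma_2;{\textstyle\frac12};-\sinh^2\eta)\,\, ,\qquad
f_3(\eta)={}_2F_1(\gamma_1,\gamma_2;{\textstyle\frac32};-\sinh^2\eta)\,\, ,
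\ee
and their integrals
\be
I[\phi]=2\int_0^\eta d\eta'\,f(\eta')\,\phi\!\left(\frac{\cosh\eta'}{\cosh\eta}\right)\,\, ,\qquad
J=2\int_0^\eta d\eta'\,f_3(\eta')\,\, .
\ee
With
\be
\Omega=\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)\Gamma(\gb)\,\, ,\quad
\Xi=\frac{\Gamma(\gb)}{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)}\,\, ,\quad
\kappa=\frac{4(\gb+1)(\gb+2)}{(3-2\gamma_1)(3-2\gamma_2)}\,\, ,
\ee
it reads
\be
h_N&=&\Omega\left\{\beta\left(1-\frac{\beta^2}{3}\right)\Xi+\gb\,I[\phi_N]\right\}\,\, ,\label{hN}\\
h_A&=&\Omega\,\gb\left\{\frac34J+\frac{\kappa}{32}(1-5\rho)\left(I[\phi_0]-\beta^2J\right)+I[\phi_A]\right\}\,\, .\label{hA}
\ee
The kernels are polynomials,
\be
\phi_N(t)&=&\frac{2+\gb^2}{3}-\frac{12\gb^2+1}{8}\,t+(\gb+1)(2\gb-1)\,t^2-\frac{20\gb^2+24\gb-5}{24}\,t^3\nn\\
&&+\,\gamma_1\gamma_2(1-t)^2\left[\gb(1-t)-{\textstyle\frac32}t\right]\,\, ,\label{phiN}\\
\phi_0(t)&=&(1-t)\left[(3+2\gb)t-2\gb\right]\,\, ,\label{phi0}\\
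\phi_A(t)&=&{\textstyle\frac18}\left[\gb(3\gb+1)-(9\gb^2+3\gb-2)t+(\gb+1)(5\gb-6)t^2+(\gb+1)(\gb+2)(5t^3-4t^4)\right]\nn\\
&&+\,{\textstyle\frac14}\gamma_1\gamma_2(1-t)^2\left[\gb(1-t)(3+t)-2t(2+t)\right]\,\, .\label{phiA}
\ee

We derive these formulas by taking a third Mellin transform, in $\rho$, as was done for the massive photon impact factor in Ref.\ \cite{WPT}. Introduce
\be
\Sigma=1+u+v\,\, ,\quad y=2{\bf r}\cdot{\bf k}_2\,\, ,\quad
\vec A=(-2{\bf k}_2,\,1+u-v)\,\, ,\quad \lambda=\vec A^{\,2}=\Sigma^2-4uv\,\, .
\ee
The denominators of $\Phi_1$ and $\Phi_2$ are $uz\tau$ and $u\zb\tau'$, with
\be
\tau=\zb(1+u)+zv+y={\textstyle\frac12}(\Sigma-\vec A\cdot\vec w)\,\, ,\qquad \tau'=\Sigma-\tau\,\, .
\ee
Individual terms are defined by analytic continuation in $\gamma_1$ and $\gamma_2$, as in dimensional regularization, so that Laurent polynomials in $u$ and $v$ have zero transform.\footnote{Divide the quadrant into the three regions where $1$, $u$ or $v$ is largest. Since $(1-\beta)\Sigma/2\leq\tau,\tau'\leq\Sigma$, each averaged term built from $\tau$ and $\tau'$ is a monomial times a smooth function of two ratios in each region, and its integral there has a meromorphic continuation. The sum over regions is linear, equals the ordinary integral when that converges, and vanishes on monomials. The one remaining term, $1/\nu$, converges by itself.} We write $\simeq$ for equality under $\Mel$. Integration by parts in $u$ gives $\zb u/\tau^2\simeq\gamma_1/\tau$.

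Let $\varphi$ be the angle between ${\bf r}$ and ${\bf k}_2$. Put $T_0=1$ and $T_k=2({\bf r}^2v)^{k/2}\cos k\varphi$ for $k\geq1$. Then $T_1=y$, $T_2=y^2-2v{\bf r}^2$ and $yT_2=T_3+v{\bf r}^2y$. At fixed $z$ and $\zeta={\bf r}^2/z\zb$, the $u$ integral of $T_k/\tau^j$ is a beta function. Expanding in $y$ and integrating over $\varphi$ and $v$ term by term gives
\be
\int du\,dv\,u^{\gamma_1-1}v^{\gamma_2-1}\int\frac{d\varphi}{2\pi}\frac{T_k}{\tau^j}
=C_{jk}\,z^{-\gamma_2}\zb^{\gamma_2-j+k}\,\frac{\zeta^k}{k!}\,{}_2F_1(\gamma_2+k,j-\gamma;k+1;\zeta)\,\, ,
\ee
where $C_{jk}=(-1)^k(2-\delta_{k0})\Gamma(\gamma_1)\Gamma(\gamma_2+k)\Gamma(j-\gamma)/\Gamma(j)$. Now take the moment $[W]_n=\int_0^1d\rho\,\rho^{n-1}\Mel[W]$ at large $n$, using $\rho=4z\zb(1-\zeta)$. The $\zeta$ integral is a Gauss sum and the $z$ integral is a beta function:
\be
\left[\frac{z^a\zb^{\,b}T_k}{\tau^j}\right]_n=\gamma_1\gamma_2C_{jk}\,
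\frac{4^n\,\Gamma(n)\,\Gamma(n+1-j+\gamma_1)\,\Gamma(n+1-j+\gamma_2+b+k)\,(n+1-\gamma_2)_a}
{\Gamma(n+1-j+\gamma+k)\,\Gamma(2n+2-j+a+b+k)}\,\, . \label{master}
\ee
Here $(x)_a=\Gamma(x+a)/\Gamma(x)$. A factor $v^q$ shifts $\gamma_2$ by $q$ everywhere except in the prefactor $\gamma_1\gamma_2$. A factor $\rho$ shifts $n$ by one. All these moments are rational multiples of
\be
H(n)=\left[\frac1\tau\right]_n=\Omega\,\frac{\sqrt\pi\,\Gamma(n+\gamma_1)\Gamma(n+\gamma_2)}{n\,\Gamma(n+\gamma)\Gamma(n+\frac12)}\,\, .
\ee
We abbreviate $c=n-\gb$ and $\delta=\gamma_2-1$.

Consider first $W_N$. Split $\Phi_3=\Phi_0+\Phi_\nu$, where $\Phi_\nu$ contains the terms with $1/\nu$, and let the dot denote the real part of the Hermitian product. Averaging over the azimuth of ${\bf k}_1$,
\be
z\zb u\,|\Phi_1|^2&\to&\frac{\zb(z^2+\zb^2)}{\tau}+\frac{\zb^2[2m^2+u(6z\zb-1)]}{\tau^2}\,\, ,\nn\\
z\zb u\,\Phi_1\cdot\Phi_0&\to&\frac{(z^2+\zb^2)(\zb+y/2)+2\zb m^2}{\tau}\,\, . \label{sq}
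\ee
Next, $z\zb|\Phi_3|^2={\bf C}^2+\nu^{-2}-(2{\bf C}\cdot{\bf r}+w/\nu)^2$ and ${\bf C}^2+\nu^{-2}=(1+v)/u\nu$. The average over $\vec w$ thus gives
\be
z\zb u\,|\Phi_3|^2\to\left(1-\frac{\beta^2}{3}\right)\frac{1+v}{\nu}\,\, . \label{ss}
\ee
The remaining term is $z\zb u\,\Phi_1\cdot\Phi_\nu={\cal B}/\nu\tau$, where $E=2{\bf P}\cdot{\bf r}-w$ and
\be
{\cal B}=-({\bf k}_1\cdot{\bf k}_2)(\zb+{\bf P}\cdot{\bf r})-({\bf k}_1\times{\bf k}_2)({\bf P}\times{\bf r})+\zb E(E-\tau+z\nu)\,\, .
\ee
Its two denominators can be separated. After symmetrizing ${\bf k}_1$ under reflection in ${\bf k}_2$, ${\cal B}$ is a polynomial in $\nu=\Sigma+2{\bf k}_1\cdot{\bf k}_2$. We write it as ${\cal B}_0+\nu{\cal B}_1$.

The constant ${\cal B}_0$ is the symmetrized value of ${\cal B}$ at complex ${\bf k}_1$ with $2{\bf k}_1\cdot{\bf k}_2=-\Sigma$ and $4({\bf k}_1\times{\bf k}_2)^2=-\lambda$. There $E=\vec e\cdot\vec w$, and $\vec e=({\bf P},-1)$ is null and orthogonal to $\vec A$. Under rotations of $\vec w$ about $\vec A$, which leave $\tau$ fixed, $E$ changes only by a phase. Hence $E^2$ and $wE^2$ average to zero. In the first two terms of ${\cal B}$ the same average replaces $\vec w$ by $\vec A(\Sigma-2\tau)/\lambda$, and they reduce to $\tau/2$. The propagator therefore cancels, and
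\be
\left\langle\frac{{\cal B}_0}{\tau}\right\rangle_{\vec w}=\frac12-\langle\zb E\rangle_{\vec w}=\frac12\left(1-\frac{\beta^2}{3}\right)\,\, . \label{B0}
\ee
The quotient ${\cal B}_1$ is linear in $\nu$, whose azimuthal average is $\Sigma$:
\be
{\cal B}_1\to-\frac{\zb}{2}-\frac y4+z\zb(y-w)+\zb\left[\frac{y(y-w-\tau/2)}{v}-\frac{\Sigma T_2}{2v^2}\right]\,\, . \label{B1}
\ee

We now combine Eqs.\ (\ref{sq})--(\ref{B1}), substitute $\zb\Sigma=\tau-y-wv$, and drop the polynomials. This leaves
\be
W_N\simeq\frac{1-\beta^2/3}{\nu}&+&\frac{1}{v\tau}\Bigg\{\Big[2z\zb(z-2\zb)+\gamma_1\zb(6z\zb-1)\Big]
-\left[\frac{T_1}{2}+\frac{T_2}{v}+\frac{T_3}{v^2}\right]\nn\\
&&\qquad+\,(m^2+z\zb-2\zb^2)\frac{T_1}{v}+\frac{2m^2\zb^2}{\tau}\Bigg\}\,\, .
\ee
Integrating first at fixed ${\bf P}$ gives $\Mel[1/\nu]=\beta\,\Omega\,\Xi$, which accounts for the first term of Eq.\ (\ref{hN}). In units of $\gb H/(2n+1)_3$, Eq.\ (\ref{master}) gives for the four terms in braces
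\be
&&\frac c\delta\Big\{2(n+1-\delta)(n+2-\delta)+(6\gamma_1-4)[(n+1)^2-\delta^2]-\gamma_1(2n+2)(2n+3)\Big\}\,\, ,\nn\\
&&(2n+2)(2n+3)-2(\gb+1)(2n+3)+2(\gb+1)(\gb+2)\,\, ,\nn\\
&&\frac{2(\gb+1)}{\delta}\,[c(n+3\delta)-n(n+\gamma_1)]\,\, ,\qquad
\frac{2(\gb+1)}{\delta}\,nc\,(n+1+\delta)\,\, .
\ee
The poles in $\delta$ cancel in the sum, which is
\be
S_N(n)=4+8n+2\gb n+2\gb^2-2nc^2-6c\,\gamma_1\gamma_2\,\, . \label{SN}
\ee

We next treat $W_A$. With $D=1/\tau\tau'$, averaging over the azimuth of ${\bf k}_1$ gives $W_A\simeq W_A'+{\cal N}D$, where
\be
W_A'=\frac{2m^2\zb^2}{v\tau^2}+\frac{\gamma_1\zb(6z\zb-1)}{v\tau}\,\, ,\qquad
{\cal N}=\frac{1+w^2}{4}-\frac{(1-w^2)[\rho+u(1-3w^2)]}{8v}\,\, .
\ee
The powers of $w$ can be lowered by another rotation about $\vec A$. Its generator maps $w$ to $\chi=(\vec A\times\vec w)_3$ and $\chi$ to $A_3\,\vec A\cdot\vec w-\lambda w$, and
\be
\chi^2=4v\beta^2-(\vec A\cdot\vec w)^2+2A_3w\,\vec A\cdot\vec w-\lambda w^2\,\, .
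\ee
The variation of $w^k\chi D$ averages to zero. Using $\Sigma D=1/\tau+1/\tau'$ and $\vec A\cdot\vec w\,D=1/\tau-1/\tau'$, we obtain for odd $k$
\be
4(k+1)uv\,w^{k+1}D&\simeq&-4kv\beta^2w^{k-1}D+2U_k/\tau\,\, ,\nn\\
U_k&=&\Sigma\,[kw^{k-1}+(k+1)w^{k+1}]-(2k+1)A_3w^k\,\, .
\ee
This relation may be multiplied by any powers of $u$ and $v$. Write the term $w^2/4$ of ${\cal N}$ as $w^2(\Sigma-1-u)/4v$ and apply the cases $k=1$ and $k=3$. The result is
\be
{\cal N}D&\simeq&\frac38D+\frac{1-5\rho}{32}\,\frac{w^2D}{v}+\frac{W_A''}{\tau}\,\, ,\label{ND}\\
W_A''&=&-\frac{T_1(4-8w-9w^2+12w^3)}{32v^2}+\frac{zw(2-3w^2)+2w^2-1}{4v}\,\, .\nn
\ee
In $W_A''$ we have eliminated $u$ from $4U_1-3U_3$ by $\zb(1+u)=\tau-y-zv$.

Two integrals with both propagators remain. Combining $\tau$ and $\tau'$ with a Feynman parameter only rescales $\vec w$. It follows that
\be
\left(\beta\frac{\partial}{\partial\beta}-2k\right)\Mel[w^{2k}v^qD]=\Mel\left[\frac{w^{2k}v^q}{\tau^2}\right]\,\, . \label{ode}
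\ee
Expanding $\langle\tau^{-2}\rangle=4/(\rho\Sigma^2+4\beta^2uv)$ in $uv$ gives $\Mel[\tau^{-2}]=4\gb\Omega\beta f_3/\rho$, and so $\Mel[D]=2\gb\Omega J$.

For the second integral, set $X=\Mel[w^2D/v]+\frac12\kappa\beta^2\Mel[D]$ and write its moments as $H(n)X_n$. On moments, $\beta\,\partial/\partial\beta$ acts as $F(n)\to2(n-1)F(n-1)-2nF(n)$. Equations (\ref{ode}) and (\ref{master}) then require
\be
\frac{nc(2n-1)}{d_n}X_{n-1}-2(n+1)X_n&=&
\frac{\gb(\gb+1)\,c(c-1)\,[2n+4(1-\delta)^2]}{\delta\,d_n\,(2n+1)(n+\delta-1)}\nn\\
&&+\,\kappa\gb n\left[\frac{c}{d_n}-\frac{2}{2n+1}\right]\,\, ,
\ee
where $d_n=(n+\gamma_1-1)(n+\gamma_2-1)$. Substitution shows that a solution is
\be
X_n=\frac{\kappa\gb\,(3n-2\gb)}{(n+1)(2n+1)}+\frac{2\gb(\gb+1)\,c}{\delta(n+\delta)(2n+1)}\,\, . \label{Xn}
\ee
It is the right one: the homogeneous solution is $X\propto\beta^2$, whereas both $X$ and the function with these moments are ${\cal O}(\beta^3)$ at threshold.

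The second term of Eq.\ (\ref{Xn}) is $-[T_1/v^2\tau]_n/H$, and we group it with the other terms that have one propagator. In units of $\gb H/(2n+1)_3$, the moments of $W_A'+W_A''/\tau-(1-5\rho)T_1/(32v^2\tau)$ are
\be
S_A(n)&=&\frac c\delta\left[2n(n+1)(1-\delta)+2(\gb+1)n\delta-6\gamma_1\delta^2\right]-\frac{5(\gb+1)\,n(n+\gamma_1)}{4\delta}\nn\\
&&+\,\frac{c\,(2n+2)(2n+3)}{16\,\delta(n+\delta)}\Bigg\{(\gb+1)(5-9s_2)+4(n+\gamma_1)(2s_1-3s_3)\nn\\
&&\hspace{4cm}+\,4\,\frac{(1-2\delta)^2+2n+1}{n+1}-4(2n+1)\Bigg\}\,\, .
\ee
Here $s_k$ is the mean of $w^k$ with weight $z^{n+1-\delta}\zb^{\,n+\delta-1}$:
\be
s_1=\frac{1-\delta}{n+1}\,\, ,\qquad s_2=\frac{2(1-\delta)s_1+1}{2n+3}\,\, ,\qquad s_3=\frac{(1-\delta)s_2+s_1}{n+2}\,\, .
\ee
The poles at $\delta=0$ and $n=-\delta$ cancel, leaving
\be
S_A(n)=c\left[-2nc-\frac{21\gb+15}{4}+\frac{6(\gb+1)-3(2n+3)\gamma_1\gamma_2}{n+2}\right]+\frac54(\gb+1)\,n\,\, . \label{SA}
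\ee

It remains to invert the moments. Euler's integral shows that $f/\beta$ has moments $nH/\Omega$. Since $2d\eta=-d\rho/\rho\beta$, the function $\Omega\,I[t^k]$ has moments $nH/(n+k/2)$. The coefficients of $t^k$ in $\phi_N$, $\phi_A$ and $\phi_0$ are therefore the residues at $n=-k/2$ of
\be
\frac{S_N(n)}{n\,(2n+1)_3}\,\, ,\qquad \frac{S_A(n)}{n\,(2n+1)_3}\,\, ,\qquad \frac{3n-2\gb}{n(n+1)(2n+1)}\,\, ,
\ee
respectively. These residues give Eqs.\ (\ref{phiN})--(\ref{phiA}), which completes the derivation.

There are several checks. The calculation treats the two gluons very differently, yet the result is symmetric in $\gamma_1$ and $\gamma_2$. When one gluon is on shell, $f=f_3=1$ and the integrals are elementary:
\be
h_N(\gamma,0)&=&\frac{\pi\gamma}{\sin\pi\gamma}\Bigg\{\gb\left[\frac{2+\gb^2}{3}+\frac{(\gb+1)(2\gb-1)}{2}\rho\right]L\nn\\
&&\qquad-\frac{\beta}{18}\left[28\gb^3-6\gb^2+20\gb-12+(20\gb^3+24\gb^2-5\gb-6)\rho\right]\Bigg\}\,\, ,\nn\\
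h_A(\gamma,0)&=&\frac{\pi\gamma\gb}{\sin\pi\gamma}\Bigg\{\left[\frac{2+\gb^2}{3}+\frac{\gb(\gb+1)}{2}\rho-\frac{(\gb+1)(\gb+2)}{12}\rho^2\right]L\nn\\
&&\qquad-\beta\left[\frac{4\gb^2-1}{3}+\frac{(\gb+1)(\gb+2)}{6}\rho\right]\Bigg\}\,\, . \label{one}
\ee
At $\gamma=0$ and $N_c=3$ these give $h=[(\rho^2+16\rho+16)L-\beta(28+31\rho)]/6$, the Born cross section for gluon fusion \cite{NDE}. The second expression is also the transform, at fixed $M$, of the photon-gluon fusion coefficient for $F_2$ \cite{Wit}, as it must be.

The strongest check is the integral over $M$, which is $4^{-\gb}$ times the moment $n=\gb$. There $c=0$ and $S_N=4(\gb+1)^2$. A Feynman parameter gives $[D]_{\gb}=4^{\gb}\Omega B_1B_2$ with $B_i=B(1-\gamma_i,1-\gamma_i)$. The next two moments of $\Mel[D]$ follow from Eq.\ (\ref{ode}), and their inhomogeneous parts cancel the contributions of $\phi_0$ and $\phi_A$. We find
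\be
4^{-\gb}[W_N]_{\gb}&=&\frac{4B(3-\gamma,3-\gamma)}{1-\gamma}\left[\frac{\pi^2\gamma_1\gamma_2}{\sin\pi\gamma_1\,\sin\pi\gamma_2}+\Omega\,\Xi\right]\,\, ,\nn\\
4^{-\gb}[W_A]_{\gb}&=&\Omega B_1B_2\,\frac{7-5\gamma+3\gamma_1\gamma_2}{2(3-2\gamma_1)(3-2\gamma_2)}\,\, . \label{tot}
\ee
This agrees with Eq.\ (3.12) of Ref.\ \cite{BE} for all $\gamma_1$ and $\gamma_2$.

We now turn to the fixed order terms. Write
\be
h=h^{(0)}+\gamma h^{(1)}+\gamma^2h^{(2)}+\gamma_1\gamma_2h^{(11)}+{\cal O}(\gamma^3)\,\, .
\ee
The first three coefficients are read off from Eq.\ (\ref{one}). In particular,
\be
h_N^{(1)}&=&-\left(\frac53+\frac72\rho\right)L+\frac{92+103\rho}{18}\,\beta\,\, ,\nn\\
h_A^{(1)}&=&-\left(\frac53+\frac52\rho-\frac{11}{12}\rho^2\right)L+\frac{11}{6}(2+\rho)\beta\,\, .
\ee
For the mixed term we need $f\approx1-2\gamma_1\gamma_2\eta^2$, $f_3\approx1-2\gamma_1\gamma_2(\eta^2-2\eta\coth\eta+2)$, $\Omega\approx1+\zeta_2(\gamma^2-\gamma_1\gamma_2)$ and $\Xi\approx1+\zeta_2\gamma_1\gamma_2$, where $\zeta_2=\pi^2/6$. Integration gives
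\be
h_N^{(11)}&=&-(1+\rho)\left(\frac{L^3}{6}+\zeta_2L\right)+\frac{14+13\rho}{6}\,\beta\left(\frac{L^2}{2}+\zeta_2\right)\nn\\
&&-\,\frac{38+21\rho}{9}L+\frac{184+170\rho}{27}\,\beta\,\, ,\\
h_A^{(11)}&=&-\left(1+\rho-\frac{\rho^2}{2}\right)\left(\frac{L^3}{6}+\zeta_2L\right)+(1+\rho)\,\beta\left(\frac{L^2}{2}+\zeta_2\right)\nn\\
&&+\,\frac{8+6\rho-5\rho^2}{3}\left[\frac{L^2}{4}+L\ln(1-e^{-L})+\zeta_2-{\rm Li}_2(e^{-L})\right]\nn\\
&&-\,\frac{152+90\rho-53\rho^2}{36}L+\frac{28+53\rho}{18}\,\beta\,\, .
\ee
The integrals $\frac14\int_0^1d\rho$ of these functions are $-4\zeta_2/15$ and $7\zeta_2/18-253/162$, the values required by Eq.\ (\ref{tot}).\footnote{The function $h_A$ also describes lepton pair production by two virtual photons, so $h_A^{(11)}$ is related to the mass spectra studied in that context \cite{Bud}.} At $\mu=M$ and large partonic energy $\sqrt s$, the leading term at each order is thus
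\be
M^4\frac{d\widehat\sigma_{gg}}{dM^2}\to\frac{\pi\alpha_s^2}{N_c^2-1}
\left[2\bar\alpha\,h^{(1)}+\bar\alpha^2\left(4h^{(2)}+h^{(11)}\right)\ln\frac{s}{M^2}+\ldots\right]\,\, .
\ee
Higher orders follow by expanding Eqs.\ (\ref{hN}) and (\ref{hA}) further.

De Oliveira, Martin and Ryskin \cite{OMR} fixed the scale of the single quark spectrum numerically by requiring the high-energy NLO term to vanish. For the pair mass this criterion has the solution $\mu^2=M^2\exp(h^{(1)}/h^{(0)})$. For $N_c=3$ the exponent is $11/7$ at threshold and tends to $-5/3$ at large $M$. The NNLO correction with this scale is nevertheless large, because $h^{(11)}/h^{(0)}\sim-L^2/6$. No scale that depends only on $M$ removes both corrections.

To see what happens at all orders, we take a single power $x^{-\omega_i}$ for each gluon density, with $0<\gamma_i<1/2$. This is the range of $\gamma_s$ for real $\omega$ to the right of its branch point.\footnote{For general densities, the numerator and denominator of Eq.\ (\ref{Kdef}) are each integrated over $\omega_1$ and $\omega_2$ as in Eq.\ (\ref{res}).} Since $G_\omega(\mu^2)\propto(\mu^2)^{\gamma_s}$, the resummed cross section does not depend on $\mu$, but the Born cross section does. Consider the scales
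\be
\mu=M^{1-\theta}m_T^{\theta}\,\, ,\qquad \theta\geq0\,\, .
\ee
The choice of Ref.\ \cite{Vogt} is $\theta=1$. A constant factor in $\mu$ changes only the normalization of $K$. In Born kinematics $m_T^2=z\zb M^2$, so that
\be
K&=&R(\gamma_1)R(\gamma_2)\,\frac{h(\gamma_1,\gamma_2)}{h_B(\theta\gamma)}\,\, ,\label{K}\\
h_B(\varepsilon)&=&\frac12\int_{4z\zb>\rho}dz\,(z\zb)^{\varepsilon-1}\left[N_c(1-2z\zb)-\frac1{N_c}\right]
\left[1-2z\zb+\rho-\frac{\rho^2}{4z\zb}\right]\,\, .\nn
\ee
This is independent of $Y$, as expected for pure powers. Only the mass dependence is at issue.

Equation (\ref{W}) implies $0\leq h_A\leq2h_N$. Hence $h\geq(N_c-2/N_c)h_N>0$, and $K$ is positive and continuous for $0<\beta<1$. At threshold $\phi_N(1)=\phi_A(1)=-1/4$ and $\phi_0(1)=0$, which gives
\be
K(M=2m)=R(\gamma_1)R(\gamma_2)\,4^{\theta\gamma}\,\Omega\,\frac{N_c^2(2\Xi-\gb)-2\gb}{N_c^2-2}\,\, .
\ee
This is positive because $\Xi\geq1$.

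For large $M$, Euler's representation shows that $f$ is positive and decreases from one. The moment $n\to0$ of $f/\beta$ gives $I[1]\to B(\gamma_1,\gamma_2)$. For $k\geq1$ we have $I[t^k]\leq2\beta$, and $I[t^k]\to0$ by dominated convergence. The relation $f_3\sinh\eta=\int_0^\eta f\cosh\eta'\,d\eta'$ gives
\be
J-I[1]=-2\int_0^\eta d\eta'\,f'(\eta')\int_{\eta'}^\eta d\eta''\,\frac{\sinh\eta'}{\sinh\eta''}\,\, .
\ee
The inner integral is at most one, so $0\leq J-I[1]\leq2$ and the increasing function $J$ has a finite limit. Thus $h$ has a finite limit. It is positive, since
\be
h_N\to\Omega\left\{\frac23\Xi+\gb\left[\frac{2+\gb^2}{3}+\gb\gamma_1\gamma_2\right]B(\gamma_1,\gamma_2)\right\}\,\, .
\ee
The logarithm $L$ of the Born term has disappeared, because the two virtualities together screen the exchanged quark propagator. For $\varepsilon>0$ the denominator also has a finite positive limit,
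\be
h_B(\varepsilon)\to\frac{N_c^2-1}{2N_c}B(\varepsilon,\varepsilon)-\frac{2N_c^2-1}{N_c}B(\varepsilon+1,\varepsilon+1)+2N_cB(\varepsilon+2,\varepsilon+2)\,\, .
\ee

It follows that, for $\mu\propto m_T$ and more generally for every $\theta>0$, the resummed $K$ factor lies between two positive constants for all $M\geq2m$. The other common choices fail. For $\mu\propto M$ the denominator grows as $L$ and $K\sim1/L\to0$. For $\mu\propto m$ one has $K\sim(M^2/m^2)^\gamma/L\to\infty$. The boundedness appears only after resummation: with $\mu\propto m_T$, the NLO term of Eq.\ (\ref{K}) grows as $\gamma L/2$.

The size of the variation takes a simple form when $\gamma_1=\gamma_2=\gamma_s\to0$ at fixed $\xi=\gamma_sL$. The hypergeometric equation is
\be
f''+2\gamma\tanh\eta\,f'+4\gamma_1\gamma_2f=0\,\, ,\qquad f(0)=1\,\, ,\quad f'(0)=0\,\, .
\ee
In the variable $\xi'=2\gamma_s\eta'$ it tends to an equation with constant coefficients, and $f\to(1+\xi')e^{-\xi'}$. By the bounds above, all terms of $h$ other than $I[1]$ and $J$ are ${\cal O}(1)$, and these two differ by ${\cal O}(1)$. Their combined coefficient tends to $N_c-1/N_c$. In $h_B$ the ends of the $z$ range dominate, with the same color factor. Therefore
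\be
K\to\frac{\int_0^\xi d\xi'\,(1+\xi')e^{-\xi'}}{\int_0^\xi d\xi'\,e^{-2\theta\xi'}}
=2\theta\,\frac{2-(2+\xi)e^{-\xi}}{1-e^{-2\theta\xi}}\,\, . \label{scal}
\ee

For $\theta=1$ the ratio of the integrands increases, so $K$ rises monotonically from 1 to 4. In general $K$ tends to $4\theta$ at large $\xi$, and the two ends agree only for $\theta=1/4$. In that case the ratio of the integrands is $(1+\xi')e^{-\xi'/2}$. It starts above one, crosses one once, and never exceeds $2/\sqrt e$. Since the complete integrals are equal, Eq.\ (\ref{scal}) satisfies
\be
1\leq K\leq2/\sqrt e<1.22\qquad{\rm for}\qquad \mu\propto M^{3/4}m_T^{1/4}
\ee
at every $\xi$.

Thus a scale proportional to $m_T$ keeps the $K$ factor of the pair distributions bounded to all orders at high energy, but does not make it constant. An event generator can include the remaining mass dependence by weighting its Born events with Eq.\ (\ref{K}), which requires only one-dimensional integrals. The full expression should be used for charm and bottom, since the ${\cal O}(\gamma_s)$ corrections to Eq.\ (\ref{scal}) need not be small.

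These results hold at LL accuracy in the energy, and we have not compared them with data or with the complete NNLO calculations. They do not cover the single quark $p_T$ spectrum. Coulomb corrections at threshold, terms of order $\alpha_sL^2$, and the production of two pairs \cite{And} are formally subleading in the energy but become important at the ends of the mass range. Since $h$ is known for independent complex $\gamma_1$ and $\gamma_2$, it can also be folded with unintegrated gluon densities that include the running coupling. This would be the natural next step toward predictions for RHIC and the LHC.

\end{document}
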